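\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\MMD}{\mathrm{MMD}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Wasserstein Gradient Flows of MMD Functionals with Distance Kernel
in Every Dimension:\\ Basins of Attraction and Polynomial Convergence under Annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

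\begin{document}
\maketitle

\begin{abstract}
We study the long-time behavior of Wasserstein gradient flows of the functionals $\F_\nu\coloneqq\MMD_K^2(\cdot,\nu)$ with the kernel $K(x,y)\coloneqq-|x-y|$ in dimensions $d\ge2$, where no geodesic convexity is available.
We prove that every target $\nu\in\PP_2(\R^d)$ is approached at a polynomial rate if it is switched on slowly: the flow is run towards less and less noisy versions of $\nu$, along a schedule which does not depend on $\nu$.
The same holds for the explicit Euler scheme with $N$ particles, uniformly in time, with overwhelming probability and up to an error which is a negative power of $N$.
No noise is added to the particles, and nothing is assumed along the trajectory.
The proof rests on a result for the unmodified flow. Every smooth positive target with isotropic Gaussian tails attracts a whole MMD ball at the rate $o(1/t)$, and the radius of this ball does not depend on the regularity of the initial density.
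For isotropic Gaussian targets and small perturbations of them, the convergence is global.
\end{abstract}

\section{Introduction}
Gradient flows of the maximum mean discrepancy (MMD) move a cloud of particles towards a target measure by pairwise forces alone \cite{AKSG}.
For the negative distance kernel, these forces can be evaluated by slicing and sorting, and the resulting method has been used for image generation \cite{HWAH}.
Its justification depends on one question: does the flow reach the target, and how fast?

On the real line, the answer is known.
Duong, Stein, Beinert, Hertrich and Steidl \cite{DSBHS} describe the flow by quantile functions. In these coordinates the functional $\F_\nu\coloneqq\MMD_K^2(\cdot,\nu)$ is convex, which gives the rate $1/t$ for all initial and target measures.
For $d\ge2$, the functional is not $\lambda$-convex along geodesics for any $\lambda$, see \cite{HGBS}, and much less is available.
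Rosenzweig, Slep\v{c}ev and Wang \cite{RSW} establish global well-posedness for $L_p$ densities.
They obtain convergence to the target under the hypothesis that the $L_p$ norm stays bounded for all times, and they show that global Polyak--\L ojasiewicz inequalities fail.
On the torus, Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF} prove local convergence for smooth positive data. Their smallness threshold depends on a high Sobolev norm of the initial density.
Global results are known for the Coulomb kernel \cite{BV,CCCF} and, by Lin and Rigollet \cite{LR}, for the uniform target on a closed manifold.

Several modifications of the flow have been proposed.
Noise injection is analyzed in \cite{AKSG} for smooth kernels, under a condition along the trajectory, and decreasing noise levels in the data are used in \cite{GDG}.
For the distance kernel, Desai, Liu, Roplekar and Rosenzweig \cite{DLRR} let the particles jump over long distances. This yields convergence to $L_p$ targets, but no rate.

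In this paper, we obtain a rate for \emph{every} target in \emph{every} dimension, and we leave the dynamics of the particles untouched.
Only the target is modified. We replace $\nu$ by a slightly mollified version, mixed with a small proportion of Gaussian noise, and we reduce this regularization in stages.
Our main result, Theorem~\ref{thm:main}, provides an exponent $a=a(d)>0$ such that the resulting curve $\gamma_t$ satisfies $\MMD_K^2(\gamma_t,\nu)=O(t^{-a})$ for all $\nu\in\PP_2(\R^d)$.
For $N$ particles which are drawn from the standard Gaussian and then moved by explicit Euler steps, the empirical measure $\mu_t^N$ fulfills
\[
\MMD_K^2(\mu_t^N,\nu)\le C\Big(1+\int|x|^2\dd\nu\Big)\big(t^{-a}+N^{-a}\big)
\]
for all $t$ after the first stage, with probability at least $1-Ne^{-N}$. Here $C$ depends only on $d$.
Empirical and other singular targets are included.
For smooth positive targets with Gaussian tails, finitely many stages suffice and the bound improves to $t^{-1}+N^{-(d-1)/d}$, see Theorem~\ref{thm:smooth}.
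To our knowledge, these are the first convergence rates for general targets for the distance kernel in dimensions $d\ge2$.

The core of the argument concerns the unmodified flow.
For a smooth positive target with Gaussian tails, we show that
\[
H(\gamma_t\,|\,\nu)+M\F_\nu(\gamma_t)
\]
is a strict Lyapunov function on the whole sublevel set $\{\F_\nu\le1/M\}$, where $H$ is the relative entropy.
The constant $M$ is polynomial in the data of the target and independent of the initial density, see Theorem~\ref{thm:basin}.
Neither summand suffices alone. The entropy production controls the high frequencies of $\gamma_t-\nu$ and its behavior far out, while the dissipation of $\F_\nu$ controls the remaining low frequencies.
For isotropic Gaussian targets, we obtain global convergence with a dimension-free bound.

Let us be clear about the limits of these results.
We do not prove that the flow towards an arbitrary \emph{fixed} target converges from every initial density.
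Moreover, the exponent $a$ which our proof gives for rough targets is small and depends on the dimension.

\paragraph{Outline of the paper.}
Section~\ref{sec:flows} introduces the functional and its flow.
In Section~\ref{sec:entropy}, we differentiate the relative entropy along the flow and treat Gaussian targets.
Section~\ref{sec:basin} contains the central inequality and the result on basins of attraction.
In Section~\ref{sec:euler}, we transfer this inequality to the explicit Euler scheme for particles.
Section~\ref{sec:anneal} deals with arbitrary targets.
Two technical proofs are deferred to the appendix.

\section{Flows of MMD with Distance Kernel in Higher Dimensions}\label{sec:flows}
Throughout, $d\ge2$, and $C,c$ denote positive constants which depend only on $d$.
We write $B_r$ for the closed ball of radius $r$ around the origin and $\NN_\ell$ for the centered Gaussian with covariance $\ell^2I$.
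Absolutely continuous measures are identified with their densities.
We fix an even, smooth probability density $\varphi$ supported in $B_1$ and set $\varphi_r\coloneqq r^{-d}\varphi(\cdot/r)$.

Let $\mathcal M_0$ be the space of finite signed measures on $\R^d$ with finite first absolute moment and total mass zero, and let $\hat\sigma(k)\coloneqq\int e^{-ik\cdot x}\dd\sigma(x)$.
With $s\coloneqq(d+1)/2$ and $c_d\coloneqq\Gamma(s)\pi^{-s}$, we have for $\beta>0$
\begin{equation}\label{eq:poisson}
e^{-\beta|z|}=c_d\int\frac{\beta\cos(k\cdot z)}{(\beta^2+|k|^2)^s}\dd k,
\qquad
|z|=c_d\int\frac{1-\cos(k\cdot z)}{|k|^{2s}}\dd k .
\end{equation}
The first identity is the Fourier transform of the Poisson kernel. The second one follows from it as $\beta\downarrow0$.
Hence
\[
\|\sigma\|_K^2\coloneqq-\iint|x-y|\dd\sigma(x)\dd\sigma(y)=c_d\int\frac{|\hat\sigma(k)|^2}{|k|^{2s}}\dd k
\]
defines a norm on $\mathcal M_0$. For $\mu,\nu\in\PP_2(\R^d)$, we set
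\begin{equation}\label{eq:F}
\F_\nu(\mu)\coloneqq\MMD_K^2(\mu,\nu)\coloneqq\tfrac12\|\mu-\nu\|_K^2\le W_1(\mu,\nu).
\end{equation}
The inequality holds because $x\mapsto\int|x-y|\dd(\mu-\nu)(y)$ is $2$-Lipschitz.

Put $\sgn z\coloneqq z/|z|$ for $z\ne0$ and $\sgn0\coloneqq0$.
The \emph{velocity field} of a finite signed measure $\sigma$ and the \emph{dissipation} of $\mu$ are
\[
v_\sigma(x)\coloneqq\int\sgn(x-y)\dd\sigma(y),\qquad
\D_\nu(\mu)\coloneqq\int|v_{\mu-\nu}|^2\dd\mu .
\]
Note that $|v_{\mu-\nu}|\le2$. The Wasserstein gradient flow of $\F_\nu$ is the equation
\begin{equation}\label{eq:flow}
\partial_t\gamma_t+\nabla\cdot(v_{\gamma_t-\nu}\,\gamma_t)=0,\qquad\gamma_0=\mu_0 .
\end{equation}
We use the following special case of the well-posedness theory in \cite{RSW}.

\begin{theorem}[Existence and uniqueness \cite{RSW}]\label{thm:wp}
Let $\mu_0,\nu\in\PP_2(\R^d)\cap L_\infty(\R^d)$. Then \eqref{eq:flow} has a global weak solution, which is unique in the solution class of \cite{RSW}.
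On bounded time intervals, its density and its second moment are bounded, and its velocity field is continuous and uniformly Lipschitz in space. Moreover,
\begin{equation}\label{eq:edi}
\F_\nu(\gamma_t)+\int_0^t\D_\nu(\gamma_{t'})\dd t'=\F_\nu(\mu_0),\qquad t\ge0 .
\end{equation}
\end{theorem}

We call this solution the \emph{$\F_\nu$-flow} starting in $\mu_0$.
For a Lipschitz vector field $b$ and $\sigma,\omega\in\mathcal M_0$, we will also need the symmetric bilinear form
\[
\CC_b(\sigma,\omega)\coloneqq\frac12\iint\big(b(x)-b(y)\big)\cdot\sgn(x-y)\dd\sigma(x)\dd\omega(y).
\]
Since $\sgn$ is odd, we have, also in the presence of atoms,
\begin{equation}\label{eq:Cb}
\CC_b(\sigma,\sigma)=\int b\cdot v_\sigma\dd\sigma,
\qquad\text{and in particular}\qquad
\int x\cdot v_\sigma(x)\dd\sigma(x)=-\tfrac12\|\sigma\|_K^2 .
\end{equation}

\section{Relative Entropy along $\F_\nu$-Flows}\label{sec:entropy}
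We first work with the following class of targets. General ones will be approximated by them in Section~\ref{sec:anneal}.

\begin{definition}
Let $L\ge2$. A probability density $\nu\in C^\infty(\R^d)$ is \emph{$L$-regular} if there are $\ell\in[1/L,L]$ and $\rho\in[1,L]$ such that
\begin{enumerate}[i)]
\item $\nu$ is a positive multiple of $\NN_\ell$ outside of $B_\rho$,
\item $\nu\ge1/L$ on $B_{\rho+1}$,
\item $\|\partial^\alpha\nu\|_\infty\le L$ for all $|\alpha|\le d+2$.
\end{enumerate}
It is \emph{regular} if it is $L$-regular for some $L$.
\end{definition}

Thus every smooth positive density which is a multiple of $\NN_\ell$ outside of a ball is regular, and $L$-regularity implies $L'$-regularity for $L'\ge L$.
The letter $P$ will denote a power of $L$ whose exponent depends only on $d$ and may change from line to line.
Since $L\ge2$, it absorbs the constants $C$.
For an $L$-regular target, we write
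\begin{equation}\label{eq:b}
\phi\coloneqq-\log\nu,\qquad\nabla\phi(x)=\ell^{-2}x+b(x).
\end{equation}
Then $b$ is smooth and supported in $B_\rho$, and $\|b\|_{C^{d+1}}+\|b\|_{H^{d+1}}\le P$.

The divergence of $\sgn$ is $g(z)\coloneqq(d-1)/|z|$. For $\eta>0$, we truncate it by
\[
g_\eta(z)\coloneqq(d-1)\int_0^{1/\eta}e^{-\beta|z|}\dd\beta=\big(1-e^{-|z|/\eta}\big)g(z),
\qquad
R_\eta(\sigma)\coloneqq\iint g_\eta(x-y)\dd\sigma(x)\dd\sigma(y).
\]
In double integrals, we omit the argument $x-y$ of $g$ and $g_\eta$.

\begin{lemma}\label{lem:R}
For $\sigma\in\mathcal M_0$, the function $\eta\mapsto R_\eta(\sigma)$ is non-increasing, and
\[
R_\eta(\sigma)\ge c\int\min\{|k|^2,\eta^{-2}\}\,\frac{|\hat\sigma(k)|^2}{|k|^{2s}}\dd k .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:poisson}, we have
\[
R_\eta(\sigma)=(d-1)c_d\int|\hat\sigma(k)|^2\int_0^{1/\eta}\frac{\beta}{(\beta^2+|k|^2)^s}\dd\beta\dd k .
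\]
This shows the monotonicity. For the lower bound, restrict the inner integral to $\beta\le\min\{|k|,1/\eta\}$, where $\beta^2+|k|^2\le2|k|^2$.
\end{proof}

\begin{lemma}\label{lem:stein}
Let $\nu$ be regular, $\mu\in\PP_2(\R^d)$ and $\sigma\coloneqq\mu-\nu$. Then
\[
\int\nabla\phi\cdot v_\sigma\dd\mu=\iint g\dd\sigma\dd\nu-\ell^{-2}\F_\nu(\mu)+\CC_b(\sigma,\sigma).
\]
\end{lemma}
\begin{proof}
Split $\mu=\nu+\sigma$. Since $\nu\nabla\phi=-\nabla\nu$ and $\nu$ is a Schwartz function, integration by parts gives $\int\nabla\phi\cdot v_\sigma\dd\nu=\iint g\dd\sigma\dd\nu$.
The integral against $\sigma$ is evaluated by \eqref{eq:b} and \eqref{eq:Cb}.
\end{proof}

Let $H(\mu\,|\,\nu)\coloneqq\int\log(\mu/\nu)\dd\mu\ge0$ be the relative entropy. It is finite for $\mu\in\PP_2\cap L_\infty$ and regular $\nu$.
Its production will be bounded by
\begin{equation}\label{eq:Psi}
\Psi_\eta(\mu)\coloneqq-R_\eta(\sigma)-\ell^{-2}\F_\nu(\mu)+\CC_b(\sigma,\sigma),\qquad\sigma=\mu-\nu,
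\end{equation}
which makes sense for all $\mu\in\PP_2(\R^d)$.

\begin{proposition}\label{prop:entropy}
Let $\nu$ be regular and $\mu_0\in\PP_2\cap L_\infty$. Along the $\F_\nu$-flow, it holds for every $\eta>0$ that
\[
\frac{\mathrm d}{\mathrm dt}H(\gamma_t\,|\,\nu)\le\Psi_\eta(\gamma_t).
\]
\end{proposition}
\begin{proof}
Let $\sigma_t\coloneqq\gamma_t-\nu$ and $v_t\coloneqq v_{\sigma_t}$.
The derivative of $\sgn$ is $O(1/|z|)$, hence locally integrable, and $\sigma_t$ is narrowly continuous with locally in time bounded density.
Therefore $\nabla v_t(x)$ is continuous in $(t,x)$ and bounded on bounded time intervals, and $\nabla\cdot v_t=g*\sigma_t$.
The flow map $Z_t$ of $v_t$ is a $C^1$ diffeomorphism with $\gamma_t=(Z_t)_\#\mu_0$, so that
\[
H(\gamma_t\,|\,\nu)=\int\big(\log\mu_0-\log\det\nabla Z_t+\phi\circ Z_t\big)\dd\mu_0 .
\]
As $|\partial_tZ_t|\le2$ and $\nabla\phi$ grows linearly, we may differentiate under the integral. Liouville's formula and Lemma~\ref{lem:stein} yield
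\[
\frac{\mathrm d}{\mathrm dt}H(\gamma_t\,|\,\nu)=\int(-\nabla\cdot v_t+\nabla\phi\cdot v_t)\dd\gamma_t
=-\iint g\dd\sigma_t\dd\sigma_t-\ell^{-2}\F_\nu(\gamma_t)+\CC_b(\sigma_t,\sigma_t).
\]
By dominated convergence, $\iint g\dd\sigma_t\dd\sigma_t=\lim_{\eta'\downarrow0}R_{\eta'}(\sigma_t)$. This limit is at least $R_\eta(\sigma_t)$ by Lemma~\ref{lem:R}.
\end{proof}

For Gaussian targets, we have $b=0$, and nothing more is needed.

\begin{theorem}[Gaussian targets]\label{thm:gauss}
Let $\nu=\NN_\ell$ and $\mu_0\in\PP_2\cap L_\infty$. Then the $\F_\nu$-flow satisfies
\[
H(\gamma_t\,|\,\nu)+\ell^{-2}\,t\,\F_\nu(\gamma_t)\le H(\mu_0\,|\,\nu),\qquad t\ge0 .
\]
In particular, $\F_\nu(\gamma_t)\le\ell^2H(\mu_0\,|\,\nu)/t$ in every dimension.
\end{theorem}
\begin{proof}
Integrate Proposition~\ref{prop:entropy}, using $R_\eta\ge0$ and the monotonicity of $\F_\nu(\gamma_t)$.
\end{proof}

\begin{remark}
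Entropy serves as an auxiliary Lyapunov function in \cite{LR}, for the uniform measure on a closed manifold, and in \cite{CS}, for the sliced Wasserstein flow towards a Gaussian.
Theorem~\ref{thm:gauss} is the counterpart of these results for our flow.
In all three cases, the entropy decreases because of the special form of the target.
For other targets, the term $\CC_b$ appears. It has no sign and is of the same order as $\F_\nu$.
\end{remark}

\section{Basins of Attraction of Regular Targets}\label{sec:basin}
We now absorb $\CC_b$ with the help of the dissipation.
The following lemma is a commutator estimate of the kind used for mean-field limits \cite{NRS,RSW}.
A direct proof of the version that we need is given in the appendix.

\begin{lemma}\label{lem:comm}
For $\zeta\in C_c^\infty(\R^d;\R^d)$ and $\sigma,\omega\in\mathcal M_0$, it holds
\[
|\CC_\zeta(\sigma,\omega)|\le C\|\zeta\|_{H^{d+1}}\|\sigma\|_K\|\omega\|_K .
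\]
\end{lemma}

The next inequality is the central step of the paper. It is valid for arbitrary measures $\mu$, which will allow us to apply it to particles as well.

\begin{proposition}\label{prop:key}
For every sufficiently large $p\ge1$, depending only on $d$, the following holds.
Let $\nu$ be $L$-regular and $M\coloneqq L^p$. Then $M\ge2\ell^2$, and for all $\mu\in\PP_2(\R^d)$ with $\F_\nu(\mu)\le1/M$ and all $0<\eta\le1/M$, we have
\[
\Psi_\eta(\mu)\le-\frac1M\F_\nu(\mu)+\frac M2\D_\nu(\mu).
\]
\end{proposition}
\begin{proof}
Let $\sigma\coloneqq\mu-\nu$ and $\sigma_r\coloneqq\varphi_r*\sigma$, where $r\in(0,1]$ will be chosen below.

1. \emph{High frequencies.} For $\eta\le r$, we have
\[
|1-\hat\varphi(rk)|^2\le\min\{4,r^2|k|^2\}\le4r^2\min\{\eta^{-2},|k|^2\},
\]
so that $\|\sigma-\sigma_r\|_K^2\le Cr^2R_\eta(\sigma)$ by Lemma~\ref{lem:R}.
Since $\|\sigma_r\|_K\le\|\sigma\|_K$, Lemma~\ref{lem:comm} gives
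\begin{align*}
|\CC_b(\sigma,\sigma)-\CC_b(\sigma_r,\sigma_r)|&=|\CC_b(\sigma-\sigma_r,\sigma+\sigma_r)|\\
&\le Pr\,R_\eta(\sigma)^{1/2}\|\sigma\|_K\le R_\eta(\sigma)+Pr^2\|\sigma\|_K^2 .
\end{align*}
We fix $r$ as a negative power of $L$, with exponent depending only on $d$, such that
\begin{equation}\label{eq:high}
|\CC_b(\sigma,\sigma)-\CC_b(\sigma_r,\sigma_r)|\le R_\eta(\sigma)+\frac{\|\sigma\|_K^2}{8\ell^2}.
\end{equation}

2. \emph{Low frequencies.} We have $v_{\sigma_r}=\varphi_r*v_\sigma$, and $\varphi$ is even. Hence \eqref{eq:Cb} yields
\[
\CC_b(\sigma_r,\sigma_r)=\int\sigma_r\,b\cdot(\varphi_r*v_\sigma)\dd x=\int\zeta\cdot v_\sigma\dd\nu,
\qquad\zeta\coloneqq\frac{\varphi_r*(\sigma_rb)}{\nu}.
\]
The field $\zeta$ is smooth and supported in $B_{\rho+1}$, where $\nu\ge1/L$.
By Fourier inversion and the Cauchy--Schwarz inequality,
\[
\|\sigma_r\|_\infty\le C\|\sigma\|_K\Big(\int|k|^{2s}|\hat\varphi(rk)|^2\dd k\Big)^{1/2}=Cr^{-d-1/2}\|\sigma\|_K .
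\]
Letting all derivatives fall on $\varphi_r$ and on $1/\nu$, we obtain
$\|\zeta\|_\infty+\|\zeta\|_{H^{d+1}}\le P\|\sigma\|_K$.
Now we replace $\nu$ by $\mu-\sigma$ and use \eqref{eq:Cb} and Lemma~\ref{lem:comm} a second time:
\begin{align}
|\CC_b(\sigma_r,\sigma_r)|
=\Big|\int\zeta\cdot v_\sigma\dd\mu-\CC_\zeta(\sigma,\sigma)\Big|
&\le P\|\sigma\|_K\,\D_\nu(\mu)^{1/2}+P\|\sigma\|_K^3\notag\\
&\le\frac{\|\sigma\|_K^2}{16\ell^2}+P\,\D_\nu(\mu)+P\|\sigma\|_K^3 .\label{eq:low}
\end{align}

3. \emph{Conclusion.} Let $p$ be so large that $1/M\le r$ and $M\ge2\ell^2$, and that the constant $P$ in \eqref{eq:low} satisfies $P\le M/2$ and $P\sqrt{2/M}\le1/(16\ell^2)$.
Since $\|\sigma\|_K^2=2\F_\nu(\mu)\le2/M$, the sum of \eqref{eq:high} and \eqref{eq:low} gives
\[
|\CC_b(\sigma,\sigma)|\le R_\eta(\sigma)+\frac{\F_\nu(\mu)}{2\ell^2}+\frac M2\D_\nu(\mu).
\]
Inserting this into \eqref{eq:Psi} proves the claim.
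\end{proof}

\begin{theorem}[Basin of attraction]\label{thm:basin}
Let $\nu$ be $L$-regular, $M=L^p$ and $\mu_0\in\PP_2\cap L_\infty$. Assume one of the following:
\begin{enumerate}[i)]
\item $\F_\nu(\mu_0)\le1/M$;
\item $\|b\|_{H^{d+1}}\le c\,\ell^{-2}$, where $c>0$ is a sufficiently small constant depending only on $d$.
\end{enumerate}
Then the $\F_\nu$-flow satisfies
\begin{equation}\label{eq:lyap}
H(\gamma_t\,|\,\nu)+\frac1M\int_0^t\F_\nu(\gamma_{t'})\dd t'\le H(\mu_0\,|\,\nu)+1,\qquad t\ge0 .
\end{equation}
Consequently, $\F_\nu(\gamma_t)\le M\big(H(\mu_0\,|\,\nu)+1\big)/t$, and $\F_\nu(\gamma_t)=o(1/t)$ as $t\to\infty$.
\end{theorem}
\begin{proof}
In case i), we have $\F_\nu(\gamma_t)\le1/M$ for all $t$ and $\int_0^\infty\D_\nu(\gamma_t)\dd t\le1/M$ by \eqref{eq:edi}.
Thus \eqref{eq:lyap} follows from Propositions~\ref{prop:entropy} and~\ref{prop:key}.
In case ii), Lemma~\ref{lem:comm} gives $|\CC_b(\sigma,\sigma)|\le\F_\nu(\mu)/(2\ell^2)$ for all $\mu$. Hence $\Psi_\eta\le-\F_\nu/M$, and \eqref{eq:lyap} follows again.
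Finally, $\F_\nu(\gamma_t)$ is non-increasing and integrable, which implies both rates.
\end{proof}

\begin{remark}
Theorem~\ref{thm:basin} gives a dichotomy for every regular target: an $\F_\nu$-flow either converges at the rate $o(1/t)$, or it satisfies $\F_\nu(\gamma_t)>1/M$ forever.
The uniform $L_p$ bound assumed in \cite{RSW} is not needed.
The local theorem of \cite{CCCF} on the torus yields faster rates, but it requires a positive initial density in a high Sobolev space, and its threshold depends on the norm of that density.
Here $\mu_0$ may vanish on open sets, and the threshold depends on $\nu$ alone.
This is essential below. We will restart the flow many times from measures of which we control only the entropy.
\end{remark}

\section{Explicit Euler Scheme for Particles}\label{sec:euler}
Let $\Omega_N\subset(\R^d)^N$ be the open set of configurations $X=(x_1,\dots,x_N)$ of pairwise distinct points, and let $\mu_X\coloneqq\frac1N\sum_i\delta_{x_i}$.
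We put
\[
\tau\coloneqq N^{-2},\qquad\varepsilon_N\coloneqq N^{-(d-1)/d}.
\]
One step of the explicit Euler scheme with target $\nu$ is the map
\[
S_\nu(X)\coloneqq\big(x_i+\tau\,v_{\mu_X-\nu}(x_i)\big)_{i=1}^N .
\]
This is ordinary gradient descent for $X\mapsto N\F_\nu(\mu_X)$.
Since $\mu_X$ has infinite entropy, we measure the expansion of volume in $(\R^d)^N$ instead.
The entropy of the joint law of the particles was used in this spirit in \cite{BBG} for Stein variational gradient descent. We need a pathwise version of that idea.

\begin{lemma}\label{lem:step}
For every sufficiently large $p$, depending only on $d$, the following holds.
Let $\nu$ be $L$-regular, $M=L^p$, $N\ge M^d$ and $\eta\coloneqq N^{-1/d}$.
Then $S_\nu$ is an injective $C^1$ map of $\Omega_N$ into itself with positive Jacobian determinant. For $X\in\Omega_N$ and $Y\coloneqq S_\nu(X)$, we have
\begin{align}
\F_\nu(\mu_Y)&\le\F_\nu(\mu_X)-\frac\tau2\D_\nu(\mu_X),\label{eq:descent}\\
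\frac1N\log\frac{\nu^{\otimes N}(X)}{\nu^{\otimes N}(Y)\det\nabla S_\nu(X)}&\le\tau\big(\Psi_\eta(\mu_X)+M\varepsilon_N\big).\label{eq:volume}
\end{align}
\end{lemma}
\begin{proof}
1. Consider the convex functions
\[
G(X)\coloneqq\frac1{2N}\sum_{i,j}|x_i-x_j|,\qquad W(X)\coloneqq\sum_i\int|x_i-y|\dd\nu(y).
\]
Then $N\F_\nu(\mu_X)=W(X)-G(X)+\mathrm{const}$, and $S_\nu=\mathrm{id}+\tau\nabla(G-W)$ on $\Omega_N$.
The Hessian of $|z|$ is $h(z)\coloneqq(I-\sgn z\otimes\sgn z)/|z|$, which is positive semidefinite with norm $1/|z|$ and trace $g(z)$.
Since $\int|x-y|^{-1}\dd\nu(y)\le1+CL\le M\le1/\eta$, both $v_\nu$ and $\nabla W$ are $(1/\eta)$-Lipschitz. Note that $\tau/\eta\le1/2$.

As $\nabla G$ is monotone, $S_\nu$ is strongly monotone and thus injective.
The field $v_{\mu_X}$ is monotone as well, because $\sgn$ is a selection of the subdifferential of $|\cdot|$. Therefore
$(y_i-y_j)\cdot(x_i-x_j)\ge\frac12|x_i-x_j|^2$, so that $Y\in\Omega_N$.
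The concavity of $-G$ and the Lipschitz bound for $\nabla W$ give
\[
N\big(\F_\nu(\mu_Y)-\F_\nu(\mu_X)\big)\le-\tau\Big(1-\frac\tau{2\eta}\Big)|\nabla(G-W)(X)|^2 .
\]
Since $|\nabla(G-W)(X)|^2=N\D_\nu(\mu_X)$, this implies \eqref{eq:descent}.

2. Write $\mu\coloneqq\mu_X$ and $\sigma\coloneqq\mu-\nu$. Let $A$ be the symmetric matrix of the quadratic form
\[
(\xi_1,\dots,\xi_N)\mapsto\frac1{2N}\sum_{i\ne j}\big(1-e^{-|x_i-x_j|/\eta}\big)\,(\xi_i-\xi_j)\cdot h(x_i-x_j)(\xi_i-\xi_j).
\]
Without the first factor in the sum, this would be the form of $\nabla^2G(X)$. Hence $0\le A\le\nabla^2G(X)$.
Further, $A\le I/\eta$, because $\sum_{i,j}|\xi_i-\xi_j|^2\le2N\sum_i|\xi_i|^2$.
Thus $Q\coloneqq\tau(A-\nabla^2W(X))$ has norm at most $\tau/\eta\le1/2$, and $\nabla S_\nu(X)\ge I+Q>0$.
Using $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, we obtain
\begin{align*}
\frac1N\log\det\nabla S_\nu(X)&\ge\frac1N\tr Q-\frac{d\tau^2}{\eta^2}\\
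&=\tau\Big(\iint g_\eta\dd\mu\dd\mu-\frac{d-1}{N\eta}-\iint g\dd\mu\dd\nu\Big)-\frac{d\tau^2}{\eta^2}.
\end{align*}

3. Since $\|\nabla^2\phi\|_\infty\le P$ and $|v_\sigma|\le2$, Taylor's formula and Lemma~\ref{lem:stein} give
\[
\frac1N\log\frac{\nu^{\otimes N}(X)}{\nu^{\otimes N}(Y)}\le\tau\Big(\iint g\dd\sigma\dd\nu-\ell^{-2}\F_\nu(\mu)+\CC_b(\sigma,\sigma)\Big)+P\tau^2 .
\]
Subtract the estimate of step 2. The double integrals combine to
\[
-\iint g_\eta\dd\mu\dd\mu+2\iint g\dd\mu\dd\nu-\iint g\dd\nu\dd\nu\le-R_\eta(\sigma)+2L\|g-g_\eta\|_{L_1},
\]
where we used $g\ge g_\eta$ and $\nu\le L$.
Finally, $\|g-g_\eta\|_{L_1}=C\eta^{d-1}$, and each of the numbers $\eta^{d-1}$, $1/(N\eta)$, $\tau/\eta^2$ and $\tau$ is at most $\varepsilon_N$.
All error terms together are therefore bounded by $\tau P\varepsilon_N\le\tau M\varepsilon_N$, which proves \eqref{eq:volume}.
\end{proof}

From now on, $p$ is fixed such that Proposition~\ref{prop:key} and Lemma~\ref{lem:step} hold.
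Consider a deterministic sequence of targets, each of which meets the assumptions of Lemma~\ref{lem:step}.
For $t\in\tau\mathbb N_0$, let $T_t$ be the composition of the first $t/\tau$ Euler steps for these targets.
Let $X_0$ be a random configuration with a positive density $f$, and set $X_t\coloneqq T_t(X_0)$ and $\mu_t^N\coloneqq\mu_{X_t}$.
The role of the relative entropy is taken by the random variable
\[
H_N(t\,|\,\nu)\coloneqq\frac1N\log\frac{f(X_0)}{\nu^{\otimes N}(X_t)\det\nabla T_t(X_0)} .
\]
It may be negative, but this is unlikely to matter.

\begin{proposition}\label{prop:euler}
Let $\nu$ be $L$-regular, $M=L^p$, $N\ge M^d$ and $t_0,t\in\tau\mathbb N_0$.
\begin{enumerate}[i)]
\item It holds $\mathbb P\big(H_N(t\,|\,\nu)<-1\big)\le e^{-N}$.
\item Assume that all steps between the times $t_0$ and $t_0+t$ use the target $\nu$. If $\F_\nu(\mu_{t_0}^N)\le1/M$ or $\nu=\NN_\ell$, then
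\[
H_N(t_0+t\,|\,\nu)+\frac tM\F_\nu(\mu_{t_0+t}^N)\le H_N(t_0\,|\,\nu)+1+M\varepsilon_Nt .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
i) Since $T_t$ is injective, a change of variables gives
\[
\mathbb E\,e^{-NH_N(t|\nu)}=\int_{\Omega_N}\nu^{\otimes N}(T_tX)\det\nabla T_t(X)\dd X\le1 .
\]
Now apply Markov's inequality.

ii) By the chain rule, the increment of $H_N(\cdot\,|\,\nu)$ in one step is the left-hand side of \eqref{eq:volume}.
Assume first that $\F_\nu(\mu_{t_0}^N)\le1/M$.
By \eqref{eq:descent}, the values of $\F_\nu$ are non-increasing, and the sum of $\frac\tau2\D_\nu$ over all the steps is at most $1/M$.
Since $\eta\le1/M$, the claim follows by summing \eqref{eq:volume} and using Proposition~\ref{prop:key}.
If $\nu=\NN_\ell$, then $\Psi_\eta\le-\F_\nu/M$ holds everywhere, and we conclude in the same way.
\end{proof}

\section{Convergence to Arbitrary Targets}\label{sec:anneal}
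We now pass from a Gaussian to the desired target through a chain of overlapping basins of attraction.
Since their radii are polynomial in the regularity parameter, the chain can be traversed in polynomial time.

\begin{definition}
Let $100\le n_0<n_1\le\infty$. A \emph{schedule} is a sequence of targets $\nu_n$, indexed by the integers $n_0\le n\le n_1$, such that
\begin{enumerate}[(S1)]
\item $\nu_{n_0}=\NN_\ell$ for some $\ell$, and each $\nu_n$ is $n^{1/(4p)}$-regular,
\item $\MMD_K^2(\nu_n,\nu_{n+1})\le\frac14(n+1)^{-1/4}$ for $n<n_1$,
\item $\nu_n\le e^n\nu_{n+1}$ for $n<n_1$.
\end{enumerate}
\emph{Stage $n$} starts at the time $t_n\coloneqq\sum_{n_0\le j<n}j^3$ and has length $n^3$. If $n_1<\infty$, the last stage never ends.
The \emph{annealed flow} $\gamma_t$ follows the $\F_{\nu_n}$-flow during stage $n$, and the \emph{annealed Euler scheme} $\mu_t^N$ uses the steps $S_{\nu_n}$ during stage $n$.
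\end{definition}

For the Euler scheme, times are always understood to be multiples of $\tau$.

\begin{proposition}\label{prop:track}
Let a schedule be given.
\begin{enumerate}[i)]
\item If $\mu_0\in\PP_2\cap L_\infty$ and $H(\mu_0\,|\,\nu_{n_0})\le n_0^2$, then the annealed flow starting in $\mu_0$ satisfies, for all integers $n_0<n\le n_1$,
\[
\F_{\nu_n}(\gamma_{t_n})\le n^{-1/4},\qquad H(\gamma_{t_n}\,|\,\nu_n)\le n^2 .
\]
\item Let $N\ge n_1^{d+5}$, and let the particles be drawn independently from $\nu_{n_0}$. Then, with probability at least $1-n_1e^{-N}$, the same bounds hold for $\F_{\nu_n}(\mu_{t_n}^N)$ and $H_N(t_n\,|\,\nu_n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In stage $n$, we have $M=n^{1/4}$ by (S1).
In case ii), it holds $N\ge M^d$ and $\varepsilon_N\le N^{-1/2}\le n^{-7/2}$, so that $M\varepsilon_Nn^3\le1$. Further, $H_N(0\,|\,\nu_{n_0})=0$.
We work on the event that $H_N(t_{n+1}\,|\,\nu_n)\ge-1$ for all $n_0\le n<n_1$, which has the claimed probability by Proposition~\ref{prop:euler}~i).

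We treat both cases together by induction.
Let $n<n_1$. Suppose that at the start of stage $n$ the entropy is at most $n^2$ and, unless $n=n_0$, that $\F_{\nu_n}\le1/M$.
Let $H'$ and $F'$ be the values of the entropy relative to $\nu_n$ and of $\F_{\nu_n}$ at the end of this stage.
Theorems~\ref{thm:gauss} and~\ref{thm:basin} in case i), and Proposition~\ref{prop:euler}~ii) in case ii), show that
\[
H'+n^{11/4}F'\le n^2+2 .
\]
Since $H'\ge-1$ and $n\ge100$, we get $F'\le2n^{-3/4}\le\frac14(n+1)^{-1/4}$.
By (S2) and the triangle inequality for $\|\cdot\|_K$, stage $n+1$ starts with $\F_{\nu_{n+1}}\le(n+1)^{-1/4}$.
By (S3), changing the reference measure from $\nu_n$ to $\nu_{n+1}$ increases the entropy by at most $n$.
It is thus at most $n^2+2+n\le(n+1)^2$, and the induction is complete.
\end{proof}

It remains to construct a schedule which leads to a given $\nu\in\PP_2(\R^d)$.
Let $m_2(\nu)\coloneqq\int|x|^2\dd\nu$, and let $\Pi_\lambda$ be the nearest point projection onto $B_\lambda$. For $\lambda\ge1$, we define
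\begin{equation}\label{eq:nulambda}
\nu^\lambda\coloneqq(1-\lambda^{-2})\,\varphi_{1/\lambda}*(\Pi_\lambda)_\#\nu+\lambda^{-2}\NN_\lambda .
\end{equation}
To sample from $\nu^\lambda$, one takes pure noise with probability $\lambda^{-2}$, and otherwise a clipped and slightly perturbed sample of $\nu$.
Note that $\nu^1=\NN_1$.
The Gaussian part fills the gaps in the support of $\nu$, which keeps all constants polynomial in $\lambda$.

\begin{lemma}\label{lem:reg}
For $\nu\in\PP_2(\R^d)$ and $1\le\lambda\le\lambda'\le2\lambda$, the following holds:
\begin{enumerate}[i)]
\item $\nu^\lambda$ is $C\lambda^{2d+2}$-regular, and $\nu^\lambda\le C\lambda^{2d+2}\,\nu^{\lambda'}$;
\item $\MMD_K^2(\nu^\lambda,\nu^{\lambda'})\le C(\lambda'-\lambda)$ and $\MMD_K^2(\nu^\lambda,\nu)\le C(1+m_2(\nu))/\lambda$.
\end{enumerate}
\end{lemma}

The elementary proof can be found in the appendix. We set
\[
\theta\coloneqq\frac1{8p(d+1)},\qquad a\coloneqq\frac\theta{d+5}.
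\]

\begin{theorem}[Arbitrary targets]\label{thm:main}
There is an integer $n_*$, depending only on $d$, such that for every $\nu\in\PP_2(\R^d)$ and every $n_0\ge n_*$, the targets
\[
\nu_n\coloneqq\nu^{\lambda_n},\qquad\lambda_n\coloneqq(n/n_0)^\theta,\qquad n\ge n_0,
\]
form a schedule. Moreover, the following holds.
\begin{enumerate}[i)]
\item Let $n_1=\infty$ and $\mu_0\in\PP_2\cap L_\infty$ with $H(\mu_0\,|\,\NN_1)\le n_0^2$. Then the annealed flow satisfies
\[
\MMD_K^2(\gamma_t,\nu)\le Cn_0^\theta\,\big(1+m_2(\nu)\big)\,t^{-a}\qquad\text{for all }t\ge n_0^3 .
\]
\item Let $n_0=n_*$, $N\ge(n_*+1)^{d+5}$ and $n_1=\lfloor N^{1/(d+5)}\rfloor$. Draw $N$ particles independently from $\NN_1$. Then, with probability at least $1-Ne^{-N}$, the annealed Euler scheme satisfies
\[
\MMD_K^2(\mu_t^N,\nu)\le C\big(1+m_2(\nu)\big)\big(t^{-a}+N^{-a}\big)\qquad\text{for all }t\ge n_*^3 .
\]
\end{enumerate}
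\end{theorem}
\begin{proof}
1. By Lemma~\ref{lem:reg}~i), the target $\nu_n$ is $C(n/n_0)^{1/(4p)}$-regular. This gives (S1) once $n_0\ge C^{4p}$.
Next, $\lambda_n\le n^{1/4}$ and $\lambda_{n+1}-\lambda_n\le\theta\lambda_n/n\le n^{-3/4}$. Hence Lemma~\ref{lem:reg} yields
\[
\MMD_K^2(\nu_n,\nu_{n+1})\le Cn^{-3/4},\qquad\nu_n\le Cn^{(d+1)/2}\,\nu_{n+1}.
\]
These bounds imply (S2) and (S3) for all $n\ge n_*$ if $n_*$ is large enough.

2. Let $t\ge n_0^3$, so that $t$ belongs to a stage $n>n_0$. Let $\mu$ stand for $\gamma_t$ in case i) and for $\mu_t^N$ in case ii).
Since $\F_{\nu_n}$ does not increase during stage $n$, Proposition~\ref{prop:track} gives $\F_{\nu_n}(\mu)\le n^{-1/4}$, in case ii) on an event which does not depend on $t$.
Together with Lemma~\ref{lem:reg}~ii) and $\theta\le1/4$, we obtain
\[
\MMD_K^2(\mu,\nu)\le2n^{-1/4}+2\,\MMD_K^2(\nu_n,\nu)\le C\big(1+m_2(\nu)\big)(n_0/n)^\theta .
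\]
If $n<n_1$, then $t\le t_{n+1}\le n^4$, and thus $n^{-\theta}\le t^{-a}$.
If $n=n_1$, then $n\ge\frac12N^{1/(d+5)}$, and thus $n^{-\theta}\le2N^{-a}$.
\end{proof}

In particular, for fixed $d$ and bounded second moments, the accuracy $\delta$ is reached with a number of particles and a number of Euler steps which are both polynomial in $1/\delta$.
The parameters of the method do not depend on $\nu$.

If the target is regular, no mollification is required. It suffices to mix Gaussian noise into it during a finite initial phase, after which the original flow takes over.

\begin{theorem}[Regular targets]\label{thm:smooth}
Let $\nu$ be regular with tail parameter $\ell$. If $n_0$ is sufficiently large, depending on $\nu$, then
\[
\nu_n\coloneqq\NN_\ell+\Big(\frac n{n_0}-1\Big)(\nu-\NN_\ell),\qquad n_0\le n\le n_1\coloneqq2n_0,
\]
is a schedule with $\nu_{n_1}=\nu$. The annealed flow starting in $\NN_\ell$ satisfies $\F_\nu(\gamma_t)=o(1/t)$.
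For $N\ge n_1^{d+5}$ particles drawn independently from $\NN_\ell$, it holds with probability at least $1-2Ne^{-N}$ that
\[
\F_\nu(\mu_t^N)\le C_{n_0}\big(t^{-1}+N^{-(d-1)/d}\big)\qquad\text{for all }t\ge2t_{n_1},
\]
where $C_{n_0}$ depends only on $n_0$.
\end{theorem}
\begin{proof}
All convex combinations of $\NN_\ell$ and $\nu$ are $L'$-regular for one $L'$, and their mutual ratios are uniformly bounded.
Further, $\MMD_K^2(\nu_n,\nu_{n+1})=n_0^{-2}\,\MMD_K^2(\NN_\ell,\nu)$.
Hence (S1)--(S3) hold for large $n_0$.
The claim on the flow follows from Proposition~\ref{prop:track}~i) and Theorem~\ref{thm:basin}~i), with $M=n_1^{1/4}$.

For the particles, we intersect the event of Proposition~\ref{prop:track}~ii) with the events $H_N(t_{n_1}+j\,|\,\nu)\ge-1$ for $j=1,\dots,N$.
On this intersection, Proposition~\ref{prop:euler}~ii) gives
\[
\F_\nu(\mu^N_{t_{n_1}+j})\le\frac{M(n_1^2+2)}{j}+M^2\varepsilon_N,\qquad j=1,\dots,N .
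\]
For $t\ge2t_{n_1}$, choose $j=\min\{N,\lfloor t-t_{n_1}\rfloor\}\ge\min\{N,t/4\}$, and use \eqref{eq:descent} and $1/N\le\varepsilon_N$.
\end{proof}

\begin{remark}
The mean-field estimate in \cite{RSW} compares particles with the flow on bounded time intervals, with a constant obtained from Gronwall's inequality.
We avoid such a comparison by applying Proposition~\ref{prop:key} directly to the empirical measure.
This is why our bounds are uniform in time and polynomial in $N$.
We assume that the attraction $v_{\nu_n}$ is evaluated exactly. Random slices and minibatches, as used in \cite{HWAH}, are not covered.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AKSG} M. Arbel, A. Korba, A. Salim, and A. Gretton. Maximum mean discrepancy gradient flow. In \emph{Advances in Neural Information Processing Systems} 32, 2019.
\bibitem{BBG} S. Banerjee, K. Balasubramanian, and P. Ghosal. Improved finite-particle convergence rates for Stein variational gradient descent. In \emph{International Conference on Learning Representations}, 2025.
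\bibitem{BV} S. Boufad\`ene and F.-X. Vialard. On the global convergence of Wasserstein gradient flow of the Coulomb discrepancy. arXiv:2312.00800, 2023.
\bibitem{CCCF} L. Chizat, M. Colombo, R. Colombo, and X. Fern\'andez-Real. Quantitative convergence of Wasserstein gradient flows of kernel mean discrepancies. arXiv:2603.01977, 2026.
\bibitem{CS} G. Cozzi and F. Santambrogio. Long-time asymptotics of the sliced-Wasserstein flow. \emph{SIAM Journal on Imaging Sciences}, 18, 2025.
\bibitem{DLRR} A. Desai, J. Liu, S. Roplekar, and M. Rosenzweig. A jump-modified Wasserstein gradient flow for maximum mean discrepancy with energy kernels. arXiv:2610.29007, 2026.
\bibitem{DSBHS} R. Duong, V. Stein, R. Beinert, J. Hertrich, and G. Steidl. Wasserstein gradient flows of MMD functionals with distance kernel and Cauchy problems on quantile functions. arXiv:2408.07498, 2024.
\bibitem{GDG} A. Galashov, V. De Bortoli, and A. Gretton. Deep MMD gradient flow without adversarial training. In \emph{International Conference on Learning Representations}, 2025.
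\bibitem{HGBS} J. Hertrich, M. Gr\"af, R. Beinert, and G. Steidl. Wasserstein steepest descent flows of discrepancies with Riesz kernels. \emph{Journal of Mathematical Analysis and Applications}, 531(1):127829, 2024.
\bibitem{HWAH} J. Hertrich, C. Wald, F. Altekr\"uger, and P. Hagemann. Generative sliced MMD flows with Riesz kernels. In \emph{International Conference on Learning Representations}, 2024.
\bibitem{LR} Z. Lin and P. Rigollet. Sharp convergence of Wasserstein gradient flows for spectrally nonnegative interaction energies. arXiv:2609.27008, 2026.
\bibitem{NRS} Q.-H. Nguyen, M. Rosenzweig, and S. Serfaty. Mean-field limits of Riesz-type singular flows. \emph{Ars Inveniendi Analytica}, 2022.
\bibitem{RSW} M. Rosenzweig, D. Slep\v{c}ev, and L. Wang. Wasserstein gradient flows of maximum mean discrepancy with energy kernels. arXiv:2608.01182, 2026.
\end{thebibliography}

\appendix
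\section{Additional Material}
\subsection{Supplement to Section~\ref{sec:basin}}
\noindent\textbf{Proof of Lemma~\ref{lem:comm}.}
The integrand in the definition of $\CC_\zeta$ is bounded and continuous, also on the diagonal, and convolution with $\NN_\delta$ does not increase $\|\cdot\|_K$.
Replacing $\sigma,\omega$ by $\NN_\delta*\sigma,\NN_\delta*\omega$ and letting $\delta\downarrow0$ at the end, we may therefore assume that $\hat\sigma$ and $\hat\omega$ decay rapidly.

By \eqref{eq:poisson} and Fubini's theorem,
\[
-\int|x-y|\dd\sigma(y)=c_d\int\operatorname{Re}\big(e^{ik\cdot x}\hat\sigma(k)\big)|k|^{-2s}\dd k .
\]
As $\hat\sigma(k)=O(|k|)$ near the origin, we can differentiate under the integral. With $m(k)\coloneqq k|k|^{-2s}$, this gives
$v_\sigma(x)=-ic_d\int m(k)\hat\sigma(k)e^{ik\cdot x}\dd k$. Consequently,
\begin{align*}
2\,\CC_\zeta(\sigma,\omega)&=\int\zeta\cdot v_\sigma\dd\omega+\int\zeta\cdot v_\omega\dd\sigma\\
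&=\frac{-ic_d}{(2\pi)^d}\iint\hat\zeta(k'-k)\cdot\big(m(k)-m(k')\big)\,\hat\sigma(k)\,\overline{\hat\omega(k')}\dd k\dd k' .
\end{align*}
Let $\xi\coloneqq k'-k$ and $\chi(k)\coloneqq|k|^{1-s}\mathbf 1_{\{|k|<1\}}$. Then $\chi\in L_2(\R^d)$, since $2(s-1)=d-1$. We claim that
\begin{equation}\label{eq:symbol}
|k|^s|k'|^s|m(k)-m(k')|\le C(1+|\xi|)^s\big(1+\chi(k)+\chi(k')\big).
\end{equation}
By symmetry, assume $|k|\le|k'|$.
If $|\xi|\le|k'|/2$, the mean value theorem gives $|m(k)-m(k')|\le C|\xi||k'|^{-2s}$, and the left-hand side of \eqref{eq:symbol} is at most $C|\xi|$.
Otherwise, it is at most $2|k|^{1-s}|k'|^s\le C|\xi|^s(1+\chi(k))$. This proves \eqref{eq:symbol}.

Now put $w(\xi)\coloneqq(1+|\xi|)^s|\hat\zeta(\xi)|$. Since $2(d+1-s)>d$, we have $\|w\|_{L_1}+\|w\|_{L_2}\le C\|\zeta\|_{H^{d+1}}$.
For $f_1\coloneqq|\cdot|^{-s}|\hat\sigma|$ and $f_2\coloneqq|\cdot|^{-s}|\hat\omega|$, the inequalities of Young and Cauchy--Schwarz yield
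\begin{align*}
\iint w(k'-k)f_1(k)f_2(k')\dd k\dd k'&\le\|w\|_{L_1}\|f_1\|_{L_2}\|f_2\|_{L_2},\\
\iint w(k'-k)\chi(k)f_1(k)f_2(k')\dd k\dd k'&\le\|w\|_{L_2}\|\chi\|_{L_2}\|f_1\|_{L_2}\|f_2\|_{L_2}.
\end{align*}
The term with $\chi(k')$ is estimated likewise.
As $\|f_1\|_{L_2}$ and $\|f_2\|_{L_2}$ are constant multiples of $\|\sigma\|_K$ and $\|\omega\|_K$, the lemma follows. \hfill$\Box$

\subsection{Supplement to Section~\ref{sec:anneal}}
\noindent\textbf{Proof of Lemma~\ref{lem:reg}.}
i) The first summand in \eqref{eq:nulambda} is supported in $B_{\lambda+1}$, and its derivatives of order $j\le d+2$ are bounded by $C\lambda^{d+j}$.
The second summand has derivatives bounded by $C$ up to this order, and it is at least $c\lambda^{-d-2}$ on $B_{\lambda+2}$.
Thus $\nu^\lambda$ is $C\lambda^{2d+2}$-regular with $\ell=\lambda$ and $\rho=\lambda+1$.
For the comparison with $\nu^{\lambda'}$, note that $\lambda^{-2}\NN_\lambda\le2^{d+2}\lambda'^{-2}\NN_{\lambda'}$.
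Moreover, the first summand of $\nu^\lambda$ is at most $C\lambda^d$, while $\nu^{\lambda'}\ge c\lambda^{-d-2}$ on its support.

ii) By \eqref{eq:F}, it suffices to bound the corresponding $W_1$ distances.
Let $Y\sim\nu$, $U\sim\varphi$, $Z\sim\NN_1$ and $\Theta$, uniform on $[0,1]$, be independent. Then
\[
Y^\lambda\coloneqq\begin{cases}\lambda Z,&\Theta\le\lambda^{-2},\\ \Pi_\lambda Y+U/\lambda,&\Theta>\lambda^{-2},\end{cases}
\]
has the law $\nu^\lambda$.
The distance $|Y^\lambda-Y^{\lambda'}|$ equals $(\lambda'-\lambda)|Z|$ if $\Theta\le\lambda'^{-2}$, and it is at most $2(\lambda'-\lambda)$ if $\Theta>\lambda^{-2}$.
The remaining event has probability at most $2(\lambda'-\lambda)\lambda^{-3}$, and on it the distance has conditional mean at most $C\lambda$.
This proves the first bound. Finally, since $(|y|-\lambda)_+\le|y|^2/\lambda$,
\[
\mathbb E|Y^\lambda-Y|\le\mathbb E(|Y|-\lambda)_++\frac1\lambda+\frac{\lambda\sqrt d+\mathbb E|Y|}{\lambda^2}\le\frac{C(1+m_2(\nu))}{\lambda}.
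\]
\hfill$\Box$

\end{document}
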